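# Countable elementary free groups are unions of towers: a minimal-counterexample proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich and Natoli proved that a countable elementary free group whose abelian subgroups are cyclic is the union of a chain of hyperbolic towers. Their proof adapts the iterative ∀∃-procedure from the solution of the Tarski problem. We give a proof that does not use this procedure. It rests on the fact that towers can be pulled back along the retraction of a floor, so that a suitably minimal counterexample has no floor. We assume only the ∀∃-theory of the free group and the absence of $\mathbb Z^2$.

## 1. Introduction

The finitely generated (f.g.) groups elementarily equivalent to a non-abelian free group are the non-abelian hyperbolic towers. This is due to Sela [Se6] and Kharlampovich–Myasnikov [KM], with the definition of towers corrected in [Pe, GLS]. Kharlampovich, Myasnikov and Sklinos [KMS] asked whether every countable elementary free group is the union of a chain of f.g. ones. Kharlampovich and Natoli gave the counterexample $\mathbb Z*(\mathbb Z\oplus\mathbb Q)$ [KN1]. They also proved that the answer is yes when all abelian subgroups are cyclic [KN, Theorem 1.1].

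To my knowledge, theirs is the only previous proof. It constructs a branch of the ∀∃-tree of [KM], using well-aligned and induced fundamental sequences and block-NTQ groups, and then shows that the branch is finite. We give a different proof, of the following statement.

**Theorem 1.** *Let $F$ be a f.g. non-abelian free group, and let $P=1$ or $P=F$. Let $M$ satisfy the ∀∃-sentences true in $F$, in the language of groups with constants for $P$. Suppose $M$ contains no $\mathbb Z^2$. Then every finite subset of $M$ lies in a subgroup that is a hyperbolic tower over $P$. In particular, if $M$ is countable, it is the union of a chain of non-abelian hyperbolic towers over $P$.*

This contains [KN, Theorem 1.1], with and without constants. It also allows locally cyclic centralizers, whereas the proof in [KN] uses deepest roots. With the classification above, it shows that a countable elementary free group is a union of a chain of f.g. ones *if and only if* it contains no $\mathbb Z^2$. (A variant over arbitrary torsion-free hyperbolic groups is stated in [KN] without a separate proof. We do not treat it.)

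**What is new.** The main contribution is the method. We isolate one consequence of the ∀∃-theory, called *softness*, and show that f.g. soft groups are towers. It remains to put each finite subset of a soft group into a f.g. soft subgroup. There are three steps.

1. If a finite set lies in no f.g. soft subgroup, the same holds for its image under the retraction of a floor. This is a covering space argument (Lemma 7).
2. The descending chain condition for limit groups gives a counterexample that cannot be collapsed further (Section 6). By step 1, it has no floor.
3. Softness nevertheless produces a floor (Proposition 8).

The inputs are surface topology, the JSJ decomposition, Scott's form of Grushko's theorem, and the basic theory of limit groups from [Se1]. We use no fundamental sequences, no implicit function theorem, no part of the ∀∃-procedure, and no lemma of [KN]. We do not use that towers are elementarily free.

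Expressing the shortening argument by a first-order sentence is an idea of [Se6, Pe], also used in [KN]. Preretractions and the techniques of Section 3 come from [Pe, GLS]. We include proofs because our groups need not be f.g.

## 2. Definitions and standard facts

The letters $E,D$ denote finite sets of non-trivial elements. A homomorphism *spares* $E$ if it kills no element of $E$. We write $\mathbb F,\mathbb F_k$ for f.g. free groups.

### Limit groups

A group is *admissible* if it contains no $\mathbb Z^2$ and its f.g. subgroups are limit groups. A *$P$-group* is an admissible group with a specified copy of $P$. A $P$-subgroup contains this copy, and a $P$-homomorphism is the identity on it. For the next two facts see [Se1, CG, BF].

**(A)** A f.g. group satisfying the universal theory of $F$ is a limit group. Limit groups are finitely presented, torsion-free and closed under free products. Their maximal abelian subgroups are malnormal, and those without $\mathbb Z^2$ are hyperbolic. A non-abelian closed surface group is a limit group only if $\chi\le-2$. Every sequence of epimorphisms between limit groups stabilizes.

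**(B)** If $A,C$ are admissible, $A$ is non-abelian and $C$ is f.g., then every $E\subset A*C$ is spared by some retraction $A*C\to A$.

### Surfaces

Surfaces are connected, and compact unless stated otherwise. A *curve* is a two-sided simple closed curve not bounding a disc. A *system* consists of disjoint, pairwise non-parallel, non-peripheral curves. Cutting along it produces *pieces*. We use three classical facts.

**(S1)** If $\pi_1\Sigma$ acts on a tree without inversions and peripheral elements are elliptic, there is a system whose curves fix edges and whose pieces fix vertices. This is transversality; see [MS, III.2.6].

**(S2)** A non-compact surface deformation retracts onto the union of its boundary and a graph.

**(S3)** For surfaces with non-empty boundary and $\chi<0$, an injection of fundamental groups taking peripheral elements to peripheral elements is induced by a finite covering [He, Theorem 13.1].

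A *surface vertex* of an $N$-tree has stabilizer $\pi_1\Sigma$, where $\partial\Sigma\neq\emptyset$, $\chi(\Sigma)<0$ and $\Sigma$ is not a pair of pants. We require $e\mapsto\operatorname{Stab}(e)$ to be a bijection from the incident edges to the maximal boundary subgroups. For such a surface,
$$\kappa(\Sigma)=-3\chi(\Sigma)-\#\{\text{boundary components}\}$$
is positive. The two-holed projective plane and the one-holed Klein bottle are *exceptional*. The others are the one-holed torus and the surfaces with $\chi\le-2$.

A *surface tree* is an $N$-tree that is bipartite between surface vertices and *base* vertices. Distinct maximal boundary subgroups meet trivially, so:

**(∗)** *A non-trivial element fixes at most one base vertex.*

A surface tree with one orbit of surface vertices is a *centered splitting*. Then $N=\pi_1(Y_1\cup\dots\cup Y_k\cup\Sigma)$, where $\partial\Sigma$ is attached along essential loops to disjoint aspherical complexes $Y_i$. We write $L_i=\pi_1Y_i$ and $Q=\pi_1\Sigma$.

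### Floors and towers

A centered splitting of a $P$-group $N$ is a *floor over $L$* if $\Sigma$ is not exceptional and, for suitable representatives $L_i$ with $P\le L_1$:

- the $L_i$ generate their free product $L$;
- some $\rho:N\to L*\mathbb Z$ is the identity on $L$ and has $\rho(Q)$ non-abelian.

The floor is *simple* if $k=1$ and $\rho(N)=L$. A *hyperbolic tower over $P$* is built from $P$ by finitely many floors and free products with f.g. free groups or closed surface groups with $\chi\le-2$.

These are towers in the sense of [KN]. Indeed, if $L$ is non-abelian, (B) turns $\rho$ into a retraction onto $L$ that is non-abelian on $Q$. If $L$ is cyclic, $\rho$ extends to a retraction $N*\mathbb Z\to L*\mathbb Z$.

The free product of a tower over $P$ and a tower over $1$ is a tower over $P$: absorb the first tower into $L_1$ at each floor of the second.

**Stabilization** (cf. [GLS]). Given a floor and a group $C$, join $Y_1$ to the other $Y_i$ by arcs, and wedge a circle and a $K(C,1)$ onto $Y_1$. This exhibits $N*C*\mathbb F_k$ as a simple floor over a copy of $L*\mathbb Z*C$ containing $L_1$ and $C$. Its retraction extends $\rho$.

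The next fact is the standard reason why towers are limit groups ([Se1, Theorem 5.12], [Wi, Proposition 4.22], [GLS, Appendix]). The appendix recalls how to get this exact form.

**(C)** Let $N$ be a simple floor with retraction $\rho:N\to L$, and let $E\subset N$. Some homeomorphism of $\Sigma$ fixing $\partial\Sigma$ pointwise induces an automorphism $\alpha$ of $N$ such that $\rho\alpha$ spares $E$.

Note that $\rho\alpha$ is again a retraction onto $L$, non-abelian on $Q$.

### Blocks

A *$P$-block* is a f.g. non-abelian $P$-group that is freely indecomposable relative to $P$. It is *terminal* if it equals $P$, or if $P=1$ and it is a closed surface group.

A f.g. $P$-group has a relative Grushko decomposition $H_1*\dots*H_s*\mathbb F_q$. Here $H_i$ is a $P_i$-block, with $P_1=P$ and $P_i=1$ for $i>1$. Its *complexity* is $(s+q,q)$, ordered lexicographically.

**(D)** (Scott [Sc]; see [Sw, Theorem 1.1].) A $P$-epimorphism between f.g. $P$-groups that is injective on each $H_i$ either is an isomorphism or strictly lowers complexity.

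The case $P=F$ follows from the cited absolute statement by amalgamating both groups with $P\times\mathbb Z$ over $P$.

**(E)** (JSJ decomposition; [GL, Theorem 9.18], [PS, §3].) A non-terminal $P$-block $B$ acts cocompactly on a canonical tree $T_B$, with infinite cyclic edge groups and f.g. vertex groups, such that:

- Each edge joins a *cyclic* vertex, whose group is maximal cyclic, to a vertex with non-abelian group.
- A non-trivial element fixes at most one cyclic vertex.
- Each non-abelian vertex is a surface vertex or is *rigid*. If $P=F$, then $P$ fixes a rigid vertex.
- Cyclic and rigid vertex groups are elliptic in every $B$-tree with cyclic edge groups in which $P$ is elliptic.

The *hard* subgroups of $B$ are:

- the cyclic and rigid vertex groups of $T_B$;
- the groups of its two-holed projective planes;
- the groups of the pairs of pants obtained by cutting its one-holed Klein bottles along the non-separating curve.

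This curve is unique, and every other curve in an exceptional surface is peripheral or bounds a Möbius band [Ge, Propositions 1.10, 1.11]. For $B\le M$, a *preretraction* $B\to M$ is a homomorphism that agrees on each hard subgroup with conjugation by some element of $M$.

Let $\operatorname{Mod}(B)$ be generated by inner automorphisms, twists around edges of $T_B$, and Dehn twists in its surfaces. It consists of preretractions. It is f.g., because twist subgroups of mapping class groups are.

**(F)** (Shortening argument; [Se1], [BF], [PS, Theorem 4.4].) There is a finite $\Phi\subset B\setminus\{1\}$ such that, for every $P$-homomorphism $h:B\to F$, some $h\alpha$ with $\alpha\in\operatorname{Mod}(B)$ kills an element of $\Phi$.

## 3. Maps of surfaces

**Lemma 2.** *Let $S$ be a surface tree for $N$. Suppose $p:\pi_1\Sigma\to N$ kills no curve, and each peripheral element fixes a base vertex. Then $\Sigma$ can be cut along a system so that each piece either fixes a base vertex or is* large*, meaning that it maps onto a finite-index subgroup of a surface vertex group, peripheral elements going to peripheral elements.*

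*The base vertices fixed by peripheral elements of $\pi_1\Sigma$ lie in an invariant subtree whose surface vertices all come from large pieces. If no piece is large, $\pi_1\Sigma$ fixes a base vertex.*

*Proof.* Cut using (S1). Each cutting or boundary curve fixes a unique base vertex.

Suppose a piece fixes a surface vertex, with group $Q'$. Its boundary curves are then peripheral in $Q'$. If its image has infinite index, (S2) gives an action of that image on a tree with trivial edge groups, whose non-trivial vertex groups are its non-trivial intersections with the maximal boundary subgroups of $Q'$. No curve is killed, so by (S1) the piece fixes a vertex of this tree. Its image is therefore peripheral, and fixes a base vertex of $S$.

So each piece fixes a base vertex or is large. The vertex of a piece is equal or adjacent to the base vertices of its boundary curves. Taking all lifts of pieces and curves gives the required subtree. If no piece is large, it is a single base vertex. ∎

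**Lemma 3.** *Let $B\le N$ be a non-terminal $P$-block, and $S$ a surface tree for $N$ in which $P$ fixes a base vertex.*

1. *Cyclic and rigid vertex groups of $T_B$ fix base vertices of $S$.*
2. *The large pieces of a surface $\Sigma$ of $T_B$ cover surfaces of $S$, called its* children*. The sum of $\kappa$ over the children is at most $\kappa(\Sigma)$. Equality implies that $\pi_1\Sigma$ is a surface vertex group of $S$, with the same boundary subgroups.*
3. *If no surface of $S$ is exceptional, every hard subgroup of $B$ fixes a base vertex.*

*Proof.* (1) Such a group is elliptic in $S$. If it fixes no base vertex, it contains a non-peripheral element of a surface group. That surface is not a pair of pants, so the element crosses some curve. It is hyperbolic in the refinement of $S$ along that curve, contradicting (E).

(2) By (1), Lemma 2 applies, and large pieces are coverings by (S3). A covering of degree $d$ multiplies $\kappa$ by at least $d$. Each cut lowers the total $\kappa$ by $2$ and creates at most one Möbius band, which has $\kappa=-1$ and is not large. All other pieces have $\kappa\ge0$. The inequality follows, and equality forces no cuts and degree one.

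(3) No piece of an exceptional surface covers a non-exceptional one. Apply (1) and Lemma 2. ∎

**Lemma 4.** *Take a centered splitting of a $P$-group $N$ in which $P$ fixes a base vertex. Let $p:Q\to N$ be a conjugation on each boundary subgroup.*

1. *If $p$ is an isomorphism onto a conjugate of $Q$, it extends to an automorphism of $N$ that is a conjugation on each $L_i$.*
2. *Otherwise, if $\Sigma$ is not exceptional and $p(Q)$ is non-abelian, the splitting is a floor.*

*Proof.* By (∗), essential loops in $\bigsqcup Y_i$ that are freely homotopic in the whole space are freely homotopic in $\bigsqcup Y_i$.

(1) We may assume $p(Q)=Q$. Images of peripheral elements fix base vertices, so they are peripheral. By (S3), $p$ is induced by a homeomorphism of $\Sigma$. By the opening remark, this homeomorphism preserves the attaching map up to homotopy. Together with the identity of the $Y_i$, it defines a homotopy equivalence of the whole space.

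(2) Cut $\Sigma$ along a maximal system $\mathcal C$ of curves killed by $p$, and cap the new boundary with discs. We get surfaces $\Sigma_j$ with groups $Q_j$. The map $p$ factors through a map $\bar p$ on $Q_1*\dots*Q_m*\mathbb F$, which kills no curve of any $\Sigma_j$. Apply Lemma 2 to each $\Sigma_j$.

Suppose a piece $\Sigma'$ is large. We have $\chi(\Sigma')\ge\chi(\Sigma)$, strictly if $\mathcal C\ne\emptyset$. So the rank of $\pi_1\Sigma'$ is at most that of $Q$, even if $\Sigma'$ is closed. Proper finite-index subgroups of $Q$ have larger rank, and $Q$ is free and Hopfian. Hence $\pi_1\Sigma'$ maps isomorphically onto a conjugate of $Q$, and $\Sigma'\cong\Sigma$ by (S3). Comparing $\chi$ shows that $\mathcal C=\emptyset$, and comparing $\kappa$ shows that there was no further cut. This is the excluded case (1).

Thus $\bar p(Q_j)\le x_jL_{i(j)}x_j^{-1}$ for some $x_j\in N$. Let $\Lambda$ be the abstract free product of the $L_i$, and let $\mathbb F'$ be $\mathbb F$ with new free generators $y_1,\dots,y_m$. Map $Q_1*\dots*Q_m*\mathbb F$ to $\Lambda*\mathbb F'$ by the identity on $\mathbb F$ and by
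$$u\longmapsto y_j\,\bigl(x_j^{-1}\bar p(u)x_j\bigr)\,y_j^{-1}\qquad(u\in Q_j).$$
The image is non-abelian, since $\bar p$ factors through this map. By the opening remark, each boundary loop of $\Sigma$ goes to a conjugate of its attaching loop. So the induced map on $Q$ extends to $\rho:N\to\Lambda*\mathbb F'$, a conjugation on each $L_i$.

If $k=1$, normalize $\rho$ to be the identity on $L_1$, and embed $L_1*\mathbb F'$ in $L_1*\mathbb Z$ over $L_1$.

If $k\ge2$, kill $\mathbb F'$. For each $i$, choose $c_i\in Q$ representing a boundary loop attached to $Y_i$, with image in some $Q_j$. Then $\rho(c_i)$ is a non-trivial element of the $i$th factor of $\Lambda$. Replace $L_i$ by its conjugate containing $c_i$. Now $\rho$ maps $L_i$ isomorphically onto that factor. So the $L_i$ generate their free product $L\cong\Lambda$, the map $\rho$ becomes a retraction onto $L$, and $\rho(c_1),\rho(c_2)$ do not commute.

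In both cases, conjugate and renumber so that $P\le L_1$. ∎

## 4. Soft groups

**Definition.** A $P$-group $M$ is *soft* (or *$P$-soft*) if the following holds for $P'\in\{1,P\}$. For every non-terminal $P'$-block $B\le M$ and every $E\subset B$, there is a non-injective preretraction $B\to M$ sparing $E$.

The next lemma is our only use of first-order logic.

**Lemma 5.** *The group $M$ of Theorem 1 is soft.*

*Proof.* It is admissible by (A). Fix $B$ and $E$, and enlarge $E$ to contain $\Phi$. Let $E'$ be the union of the sets $s(E)$, where $s$ ranges over a finite symmetric generating set of $\operatorname{Mod}(B)$.

Let $h:B\to F$ be a $P'$-homomorphism sparing $E$. By (F), there are generators $s_i$ such that $hs_1\cdots s_m$ does not spare $E$. Take $m$ minimal. Then $hs_1\cdots s_{m-1}$ spares $E$ but not $E'$. So $F$ satisfies:

> For every $P'$-homomorphism $h$ from $B$ sparing $E$, there is a homomorphism $h'$ from $B$ that spares $E$, kills an element of $E'$, and agrees with $h$ up to conjugation on each hard subgroup.

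This is a ∀∃-sentence, since $B$ is finitely presented and its hard subgroups are f.g. and form finitely many conjugacy classes. Apply it in $M$ to the inclusion of $B$. ∎

**Lemma 6.**

1. *Let $A$ be a $P$-group and $C$ admissible. Then $A*C$ is $P$-soft if and only if $A$ is $P$-soft and $C$ is $1$-soft. Free groups are $1$-soft.*
2. *A simple floor $N$ over $L$ is soft if and only if $L$ is soft.*

*Proof.* (1) A block of $A*C$ is conjugate into a factor, and an $F$-block lies in $A$. This gives "if". Conversely, let $B$ be a block in a factor. The image and conjugating elements of a preretraction $p:B\to A*C$ involve only a f.g. subgroup of the other factor. By (B), we can retract that subgroup away while sparing $p(E)$. Free groups contain no $1$-blocks.

(2) Suppose $N$ is soft and $B\le L$. Take $p:B\to N$ as in the definition, and compose it with a retraction sparing $p(E)$, given by (C).

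Suppose $L$ is soft and $B\le N$. Take a retraction $r:N\to L$ sparing $E$. By Lemma 3(3), hard subgroups of $B$ are conjugate into $L$, so $r|_B$ is a preretraction. If it is injective, compose it with a non-injective preretraction $r(B)\to L$ sparing $r(E)$. ∎

**Lemma 7 (pullback).** *Let $N$ be a simple floor with retraction $\rho:N\to L$, and let $T\le L$ be a f.g. soft $P$-subgroup. Then every finite subset of $\rho^{-1}(T)$ lies in a f.g. soft $P$-subgroup of $N$.*

*Proof.* Realize $\rho$ by a retraction $X=Y_1\cup\Sigma\to Y_1$. Let $\tilde X$ be the cover with group $\rho^{-1}(T)$. Since $\rho$ is the identity on $L$, the preimage $\tilde Y$ of $Y_1$ is connected and has group $T$. The retraction lifts to a retraction $\tilde X\to\tilde Y$.

The space $\tilde X$ consists of $\tilde Y$ with covers of $\Sigma$ attached along their boundaries. By (S2), we may replace the non-compact covers by circles wedged onto $\tilde Y$. A finite subset of $\pi_1\tilde X$ is carried by $\tilde Y$, finitely many circles, and finitely many compact covers. Their union is a retract, so its group $K$ is a f.g. subgroup of $N$.

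Each compact cover is non-exceptional. Its image in $T$ is non-abelian, having finite index in a conjugate of $\rho(Q)$. So $K$ is obtained from some $T*\mathbb F$ by finitely many simple floors. It is soft by Lemma 6. ∎

## 5. Chains of blocks

**Proposition 8.** *Let $N$ be the union of a chain $N_0\le N_1\le\cdots$ of non-terminal $P$-blocks. Then one of the following holds.*

**(a)** *$N$ is a floor, with $\rho$ non-injective.*

**(b)** *For some $n$, every preretraction $N_n\to N$ that is non-abelian on each surface vertex group agrees on $N_0$ with an automorphism of $N$.*

*Proof.* Write $T_n=T_{N_n}$. A *successor* of a vertex $v\in T_n$ is a vertex of $T_{n+1}$ of the same type that is fixed by $\operatorname{Stab}(v)$. For surface vertices we also require the same group and the same boundary subgroups.

By (E), successors are unique, and successors of adjacent vertices are adjacent. Call $v$ *stable* if all its iterated successors exist. Neighbours of a stable surface vertex are stable.

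Let $S_n$ be the surface tree obtained from $T_n$ by collapsing all edges not incident to surface vertices. Lemma 3(1), applied to $S_{n+1}$, shows that every rigid vertex of $T_n$ has a successor. So rigid vertices are stable.

**Step 1.** *For each $j$ and all large $n$, the tree $T_n$ has an $N_j$-invariant, $N_j$-cocompact subtree consisting of stable vertices.*

For $n\ge j$, let $A_n\subset T_n$ be the minimal $N_j$-invariant subtree, and $X_n$ its image in $T_n/N_n$. Let $\kappa_n$ be the sum of $\kappa$ over the surfaces of $X_n$.

To each non-surface vertex of $A_n$, assign the base vertex of $S_{n+1}$ fixed by its group. To each surface vertex, assign the subtree of $S_{n+1}$ given by Lemma 2. By (∗), the subtrees assigned to adjacent vertices meet. Their union is an $N_j$-invariant subtree, so its preimage in $T_{n+1}$ contains $A_{n+1}$. Hence every surface of $X_{n+1}$ is a child of a surface of $X_n$.

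By Lemma 3(2), $\kappa_{n+1}\le\kappa_n$. When equality holds, every surface of $X_n$ has a successor, which lies over $X_{n+1}$. So for some $m$, all non-abelian vertices of $A_m$ are stable.

Suppose a cyclic vertex $u$ has no successor. Then no non-trivial element of its group fixes a cyclic vertex of the next tree, so none fixes an edge. Any two neighbours of $u$ are fixed by a common such element, so their successors, if they exist, coincide.

The tree $A_m$ has finitely many $N_j$-orbits of vertices. For large $n$ we may therefore map it to $T_n$ as follows: stable vertices go to their iterated successors, and every other vertex goes to the common image of its neighbours. The image is the required subtree.

**Step 2: the limit tree.** The stable vertices span forests in the $T_n$. Their direct limit under the successor maps is a forest on which $N$ acts. The subtree of Step 1 contains every vertex whose $N_j$-stabilizer is non-abelian, since edge groups are cyclic. So all non-abelian vertices of the limit lie in one component $T$, which is $N$-invariant.

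The following properties pass to the limit. Surface vertices keep their groups and their links. Groups of cyclic vertices are abelian. A non-trivial element fixes at most one cyclic vertex. In particular, each orbit of surface vertices gives a centered splitting of $N$, by collapsing the edges not incident to it.

Take the subtree $A\subset T_n$ of Step 1 for $j=0$, and let $X$ be its image in $T_n/N_n$. Any identification between cells of this finite graph in $T/N$ occurs at a finite stage. Increasing $n$, we may assume that $X$ embeds in $T/N$.

**Step 3.** *If $N$ is not a floor, this $n$ satisfies* (b).

Let $p$ be as in (b), and let $Q$ be the group of a surface vertex over $X$. We claim that $p$ maps $Q$ isomorphically onto a conjugate.

For a non-exceptional surface, this follows from Lemma 4(2). The group of a two-holed projective plane is hard. For a one-holed Klein bottle, write $Q=\langle R,t\rangle$, where $R$ is the hard pants group, $a$ represents the cutting curve, and $a,tat^{-1}\in R$. Conjugate $p$ to be the identity on $R$. Then $t^{-1}p(t)$ centralizes $a$. Since $a$ fixes only one point of $T$, its centralizer lies in $Q$ and equals $\langle a\rangle$. So $p|_Q$ is a power of a Dehn twist. This proves the claim.

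By Lemma 4(1), $p|_Q$ extends to an automorphism of $N$ that is a conjugation on the vertex groups of $T$ in all other orbits. Compose $p$ with its inverse, and repeat for each surface of $X$. We may thus assume that $p$ is a conjugation on every vertex group of $T_n$ over $X$.

For each vertex $v$ of $X$, choose a lift $\tilde v\in T_n$, and let $p$ be conjugation by $\gamma_v$ on its group. Arrange that one lift $\tilde v_0$ lies in $A$. For each edge $e$ of $X$, from a cyclic vertex $u$ to a vertex $v$, choose a lift $[\tilde u,t_e\tilde v]$ with $t_e\in N_n$. Comparing the two descriptions of $p$ on the group of this edge gives
$$p(t_e)=\gamma_u\,z_e\,t_e\,\gamma_v^{-1},$$
where $z_e$ centralizes the edge group. Hence $z_e$ lies in the abelian stabilizer of the image of $\tilde u$ in $T$.

Since $X$ embeds in $T/N$, these choices extend to an identification of $N$ with the fundamental group of the graph of groups $T/N$, based at $v_0$. The twists $e\mapsto z_ee$, for $e$ in $X$, define an automorphism $\tau$ of $N$. Every element of $N_0$ is represented by a loop in $X$ with letters in $N_n$, and the $\gamma_v$ cancel along such a loop. So $p$ agrees on $N_0$ with $\tau$ followed by conjugation by $\gamma_{v_0}$.

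**Step 4.** *If $N$ is a floor, $\rho$ is not injective.* Otherwise, by Kurosh's theorem, $L_1$ would be a proper non-trivial free factor of $N$ containing $P$. This would split $N_n$ freely relative to $P$ for large $n$. ∎

**Corollary 9.** *A f.g. soft $P$-group $N$ is a hyperbolic tower over $P$.*

*Proof.* By (A), we may induct along proper epimorphisms, for both values of $P$ at once. Cyclic groups and terminal blocks are towers. If $N$ splits freely relative to $P$, apply Lemma 6(1) and induction.

Otherwise $N$ is a non-terminal block. Apply Proposition 8 to the constant chain. Softness excludes (b): take $E$ to contain a non-trivial commutator from each surface. So $N$ is a floor over a proper retract $L$. By stabilization and Lemma 6, $L$ is soft. By induction it is a tower, and so is $N$. ∎

## 6. The minimal counterexample

By Lemma 5 and Corollary 9, it remains to prove the following.

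**Theorem 10.** *Every finite subset of a soft $P$-group lies in a f.g. soft $P$-subgroup.*

*Proof.* Consider triples $(H,g,E)$, where $H$ is a f.g. $P$-group, $g\subset H$ is finite, and $E\subset H\setminus\{1\}$ is finite. A *bad map* is a $P$-homomorphism $f$ from $H$ to any soft group such that:

- $f$ spares $E$;
- $f(g)$ lies in no f.g. soft $P$-subgroup of the target.

A triple is *tight* if it has a bad map and all its bad maps are injective.

If a triple has a bad map, then by (A) it has one, $f$, with maximal kernel. The triple $(f(H),f(g),f(E))$ is then tight. So if the theorem fails, tight triples exist. Choose one for which
$$H=H_1*\dots*H_s*\mathbb F_q$$
has minimal complexity.

**Step 1: meeting one requirement of softness.** Let $B\le H_i$ be a non-terminal $P'$-block, with $P'\in\{1,P_i\}$, and let $D\subset B$. We enlarge $H_i$ so that it receives a non-injective preretraction of $B$ sparing $D$, while keeping tightness and the other factors.

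Embed $H$ in a soft group by a bad map. That group receives such a preretraction $p$. Let $K$ be generated by $H_i$, $p(B)$, and conjugating elements for representatives of the hard subgroups. Write $H=H_i*C$. The triple
$$(K*C,\ g,\ E\cup p(D))$$
has a bad map, namely the natural map to our soft group. Choose a bad map $f$ with $\ker f\cap K$ maximal and, subject to that, with $\ker f$ maximal. The image triple is tight. Also $f|_H$ is a bad map, hence injective.

We claim that $f(K)$ is a $P_i$-block. Write $f(K)=A*Z$, where $A$ is the relative Grushko factor containing $f(H_i)$. By (B), some retraction $\pi:A*Z\to A$ spares $f(p(D))$. The map equal to $\pi f$ on $K$ and to $f$ on $C$ agrees with $f$ on $H$, so it is bad. Maximality forces $Z=1$.

Now $f(K)*C$ has the same complexity as $H$. By (D) and minimality, the epimorphism $f(K)*C\to f(K*C)$ is an isomorphism. So we may replace $H_i$ by the larger block $f(K)$, and add $f(p(D))$ to $E$. The required preretraction is $fp$.

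**Step 2: meeting all requirements.** Each stage presents countably many pairs $(B,D)$. Treating them all in turn gives an increasing chain of tight triples $(H^n,g,E_n)$, with
$$H^n=H^n_1*\dots*H^n_s*\mathbb F_q,\qquad E_n\subset H^0\cup H_1^n\cup\dots\cup H^n_s,$$
such that each $M_i=\bigcup_nH^n_i$ is $P_i$-soft. By Lemma 6, the group
$$M=\bigcup_nH^n=M_1*\dots*M_s*\mathbb F_q$$
is soft. No f.g. soft $P$-subgroup of $M$ contains $g$: it would lie in some $H^n$, and $H^n$ has an injective bad map.

In particular, $M$ is not f.g., so some factor $N=M_i$ is not f.g. Put $N_n=H^n_i$. Only finitely many $N_n$ are terminal, since a proper inclusion of closed hyperbolic surface groups lowers $|\chi|$. Discard an initial segment of the chain and apply Proposition 8.

**Step 3: case (b) is impossible.** Take $n$ as in (b). By softness, there is a non-injective preretraction $p:N_n\to N$ sparing $E_n\cap N_n$ and a commutator from each surface. Let $\sigma$ be an automorphism of $N$ agreeing with $p$ on $N_0$.

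Extend $\sigma^{-1}p$ to a map $H^n\to M$ by the inclusion on the other factors. This map is the identity on $H^0$ and spares $E_n$. It is therefore a non-injective bad map, contradicting tightness.

**Step 4: case (a) is impossible.** By stabilization, $M^+=M*\mathbb F_k$ is a simple floor over a $P$-subgroup $L^+$. Its retraction $\rho$ kills some non-trivial $w\in N$. By Lemma 6, $L^+$ is soft.

The element $w$ is carried by a finite connected subcomplex of $Y_1\cup\dots\cup Y_k\cup\Sigma$ containing $\Sigma$. Homeomorphisms of $\Sigma$ fixing the boundary preserve this subcomplex. So there is a single $n$ such that $\alpha^{-1}(w)\in H^n$ for all automorphisms $\alpha$ induced by these homeomorphisms.

By (C), choose $\alpha$ such that $\rho\alpha$ spares $E_n$. The map $\rho\alpha:H^n\to L^+$ kills $\alpha^{-1}(w)$, so by tightness it is not bad. Hence $\rho\alpha(g)$ lies in a f.g. soft $P$-subgroup of $L^+$.

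By Lemma 7, $g$ lies in a f.g. soft $P$-subgroup $K\le M*\mathbb F_k$. By Kurosh's theorem, $K\cap M$ is a free factor of $K$. So $K\cap M$ is f.g., and it is soft by Lemma 6. It contains $P$ and $g$, contradicting Step 2. ∎

**Proof of Theorem 1.** Lemma 5, Theorem 10 and Corollary 9 give the first assertion. If $M$ is countable, enumerate it and start with a tower containing two non-commuting elements. At each step, choose a tower containing generators of the previous one and the next element of $M$. ∎

## Appendix: the standard argument for (C)

We recall how (C) follows from two known results.

- *Cutting theorem* (Sela; a complete proof is in [GLS, Appendix]). Let $\Sigma$ be a one-holed torus or have $\chi\le-2$. Suppose a homomorphism from $\pi_1\Sigma$ to a torsion-free hyperbolic group is injective on boundary subgroups and has non-abelian image. Then $\Sigma$ can be cut into pieces on whose groups it is injective.
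- *Baumslag's lemma* (see [CG]). In a limit group, let $u_1,\dots,u_m$ be non-trivial, with $m\ge1$ and no two consecutive ones commuting. Then for any $a$, we have $u_1^n\cdots u_m^na\ne1$ for large $n$.

Passing to a large f.g. subgroup of $L$, we may assume $L$ is hyperbolic. Apply the cutting theorem to $\rho|_Q$. Cutting further and reattaching Möbius bands and annuli, we may assume that there is at least one cut and that every piece has $\chi=-1$ and non-abelian image.

The group of a piece has a two-element basis containing a generator for each boundary component it shares with $\Sigma$. Enlarge it by the deepest roots of these generators in the adjacent conjugates of $L$. It is still free of rank two. So $\rho$ is injective on it, since two non-commuting elements of a limit group generate a free group.

In the resulting splitting of $N$, the edge groups at $L$ are maximal cyclic in $L$. Two distinct edges at a vertex therefore have non-commuting images under $\rho$, unless the vertex carries a conjugate of $L$ and the edges come from different components of $\partial\Sigma$.

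Let $\tau$ be a product of non-zero powers of the Dehn twists along all cuts and boundary components. Choose them so that the boundary twisting elements, written as powers of generators of their edge groups, have exponents of distinct absolute values. For $x\notin L$,
$$\rho\tau^n(x)=u_1^n\cdots u_m^n\,\rho(x),$$
where the $u_j$ are the images of the twisting elements along the path from the vertex of $L$ to its translate by $x$. After merging commuting neighbours, the $u_j$ are non-trivial and no two consecutive ones commute. So $\rho\tau^n(x)\neq1$ for large $n$. Elements of $L$ are fixed, so a high power of $\tau$ satisfies (C).
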